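# The sharp exponential rate of mixing for regular birational maps of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a regular birational map of $\mathbb P^k$ and let $\lambda=\min(\deg f,\deg f^{-1})$. We prove that its equilibrium measure is mixing of all orders at speed $O(n^4\lambda^{-n})$ for $C^2$ observables and for bounded quasi-plurisubharmonic observables. On the second class, the base $\lambda$ is optimal for every $f$. For a Hénon map of degree $d$, this replaces the known rate $d^{-n/2}$ by $n^4d^{-n}$.

## 1. Introduction

### 1.1 Setting

Let $\omega$ be the Fubini–Study form with $\int\omega^k=1$, and let $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Let $f$ be a birational map of $\mathbb P^k$ of degree $d\ge2$. Let $\delta$ be the degree of $f^{-1}$, and $I^\pm$ the indeterminacy set of $f^{\pm1}$. Following Dinh and Sibony [DS1], $f$ is *regular* if there are an integer $1\le s\le k-1$ and open sets $V^\pm,U^\pm$ such that:

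1. $\overline V^\pm\cap\overline U^\pm=\emptyset$, $\overline V^\pm\subset U^\mp$ and $I^\pm\subset V^\pm$;
2. there are smooth positive closed forms $\Theta^+,\Theta^-$ of mass 1 and bidegrees $(k-s,k-s)$, $(s,s)$, with $\Theta^\pm$ supported outside $\overline V^\pm$ and strictly positive on $\overline U^\pm$;
3. $f^{\pm1}(\mathbb P^k\setminus V^\pm)\subset U^\pm$.

Examples are Hénon maps, regular polynomial automorphisms of $\mathbb C^k$, and their compositions with automorphisms of $\mathbb P^k$ close to the identity.

By [DS1, Proposition 3.2 and its proof], $D:=d^s=\delta^{k-s}$ and
$$\int (f^n)^*\omega^p\wedge\omega^{k-p}=\begin{cases}d^{pn},&p\le s,\\ \delta^{(k-p)n},&p\ge s.\end{cases}\tag{1.1}$$
The Green $(1,1)$-currents $T_\pm$ have Hölder continuous potentials outside $\overline V^\pm$. The main theorem of [DS1] gives convergence towards their powers and an extremality property. It concludes that $\mu=T_+^s\wedge T_-^{k-s}$ is a mixing invariant probability measure supported in $W:=U^+\cap U^-$. It gives no rate of mixing.

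For integers $0=n_0<\dots<n_r$ with smallest gap $n=\min_j(n_{j+1}-n_j)$, put
$$\mathcal C=\mu\Big(\prod_{j=0}^r\varphi_j\circ f^{n_j}\Big)-\prod_{j=0}^r\mu(\varphi_j).$$
For two functions we write $\mathrm{Cov}_n(\varphi,\psi)=\mu((\varphi\circ f^n)\psi)-\mu(\varphi)\mu(\psi)$.

### 1.2 Previous results

- Dinh [D1] proved $\mathrm{Cov}_n=O(d^{-n/2})$ for $C^2$ observables and regular polynomial automorphisms with $k=2s$. This includes Hénon maps.
- Vigny [Vi, Theorem 1.1] proved $\mathrm{Cov}_n=O(D^{-\alpha n/(2k)})$ for all regular birational maps and $C^\alpha$ observables, $0<\alpha\le2$.
- Bianchi and Dinh [BD] proved exponential mixing of all orders for Hénon maps. De Thélin and Vigny [DV2] extended it to a class containing all regular birational maps. Their rate is $D^{-n/(2k)}$ for $C^2$ or bounded quasi-psh observables, and $D^{-(\alpha/2)^{r+1}n/(2k)}$ for $C^\alpha$ observables.
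- For regular polynomial automorphisms, Wu [Wu] and Vergamini–Wu [VW] treated psh observables. For bounded ones and $k=2s$, their rate is again $d^{-n/2}$.

For entropy, hyperbolicity and the Bernoulli property, see [DV1, LZ].

The best previously known rate is therefore $D^{-n/k}$. In the parallel setting of automorphisms of compact Kähler manifolds, Vergamini [Ve, Remark 4.6] records as open whether the corresponding rate is optimal or can be replaced by its square.

### 1.3 New results

Put
$$\lambda=\min(d,\delta)=D^{1/\max(s,\,k-s)}.$$
Then $\lambda>D^{1/k}$ always, and $\lambda=D^{2/k}$ when $k=2s$. Let $\mathcal B$ be the set of $\omega$-psh functions on $\mathbb P^k$ with values in $[-1,0]$.

**Theorem A.** *Let $f$ be a regular birational map and $r\ge1$. The following bounds hold with $C$ depending only on $f$, $r$ and, in (c), $\alpha$.*

*(a) If all $\varphi_j\in\mathcal B$, or if all $\|\varphi_j\|_{C^2}\le1$, then*
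$$|\mathcal C|\le Cn^4\lambda^{-n}.$$
*When $d\ne\delta$, the factor $n^4$ can be replaced by $n^2$.*

*(b) If the $\varphi_j$ are $\omega$-psh, possibly unbounded, with $\max\varphi_j=0$, then $|\mathcal C|\le Cn^{r+5}\lambda^{-n}$.*

*(c) If $0<\alpha<2$ and all $\|\varphi_j\|_{C^\alpha}\le1$, then $|\mathcal C|\le Cn^{r+4}\lambda^{-\alpha n/2}$.*

**Theorem B (sharpness).** *(a) For every regular birational map there are $c,C>0$ such that, for all $n\ge1$,*
$$c\lambda^{-n}\le\sup_{\varphi,\psi\in\mathcal B}|\mathrm{Cov}_n(\varphi,\psi)|\le Cn^4\lambda^{-n}.$$

*(b) For all integers $d,\ell\ge2$ and all $0<\rho<1/d$, there is a Hénon map of degree $d$ that satisfies no estimate of the form $|\mathrm{Cov}_n(\varphi,\psi)|\le C\rho^n\|\varphi\|_{C^\ell}\|\psi\|_{C^\ell}$.*

The convergence towards $T_+^s$ proved in [DS1] for closed currents has a counterpart for non-closed forms, at the same speed as the mixing.

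**Theorem C.** *Let $S,R$ be smooth forms of bidegrees $(s,s)$, $(k-s,k-s)$, compactly supported in $U^-$, $U^+$ respectively. Then, for $n\ge1$,*
$$\Big|D^{-n}\int(f^n)^*S\wedge R-\langle T_-^{k-s},S\rangle\langle T_+^s,R\rangle\Big|\le Cn^4\lambda^{-n}\|S\|_{C^2}\|R\|_{C^2}.$$

We also obtain the almost sure invariance principle, which is raised for Hénon maps in the problem list [X].

**Corollary D.** *Let $u:\mathbb P^k\to\mathbb R^q$ be Hölder continuous with $\mu(u)=0$, and let $\epsilon>0$. The sums $\sum_{j<n}u\circ f^j$ can be coupled with partial sums of i.i.d. centered, possibly degenerate, Gaussian vectors so that the difference is almost surely $o(n^{1/4+\epsilon})$.*

We do not claim that the powers of $n$, or the exponent in Theorem A(c), are optimal.

### 1.4 Method

The earlier proofs cut an orbit of length $n$ at one time $j$. The resulting error is the *sum* $d^{-j}+\delta^{-(n-j)}$. Our estimate involves the *product* instead. Put
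$$w_j=d^{-j}\delta^{-(n-j)},\qquad \Gamma_n=\Big(\sum_{j=0}^n\sqrt{w_j}\Big)^2.$$
Then $\lambda^{-n}\le\Gamma_n\le(n+1)^2\lambda^{-n}$, and $\Gamma_n\le C\lambda^{-n}$ if $d\neq\delta$.

At every time we insert two automorphisms, each depending on a complex parameter. The parameter interpolates between the identity and a random automorphism that decouples the past from the future. Integration by parts with $\partial$ in the first family of parameters gains a factor $\sum\sqrt{w_j}$. Integration by parts with $\bar\partial$ in the second family gains the same factor again.

Deformation by holomorphic families of automorphisms is inspired by the structural discs of [DS2]. The use of Cauchy–Schwarz to control $(p,q)$-forms by the degrees of orders $p$ and $q$ goes back to [D2]. The new ingredient is the double integration by parts in Section 3.

Unless stated otherwise, constants depend only on $f$ and the data in conditions 1–3.

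## 2. Tame forms and domination

A *tame form* on a projective manifold $M$ is a smooth form on a dense Zariski open set whose pull-back extends smoothly under some birational morphism $\widehat M\to M$, with $\widehat M$ a projective manifold. By resolution of singularities, tame forms are stable under sums, products, $\partial$, $\bar\partial$, and pull-back by dominant rational maps. They have $L^1$ coefficients. Stokes' formula and birational changes of variables hold for them, since one can compute on $\widehat M$.

From now on, "positive" means strongly positive. (We will not use the positivity of $\Theta^\pm$.) Let $\mathcal P_p$ be the cone of closed positive tame $(p,p)$-forms on $\mathbb P^k$, with mass $\|P\|=\int P\wedge\omega^{k-p}$.

**Lemma 2.1.** *Let $h_1,h_2:M\dashrightarrow\mathbb P^k$ be dominant, $P\in\mathcal P_p$, $Q\in\mathcal P_q$ and $p+q=\dim M$. Then*
$$\int_M h_1^*P\wedge h_2^*Q\le\|P\|\,\|Q\|\int_M h_1^*\omega^p\wedge h_2^*\omega^q.$$

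*Proof.* Average $P$ and $Q$ against a smooth approximate identity on the unitary group. This gives smooth closed positive forms cohomologous to $\|P\|\omega^p$ and $\|Q\|\omega^q$. For these, equality holds by Stokes. They converge to $P,Q$ pointwise on a dense Zariski open set, so Fatou's lemma gives the result. ∎

In particular $\|P\wedge Q\|\le\|P\|\|Q\|$, and automorphisms preserve mass. By (1.1), for $a,b\in\{0,1\}$, $P\in\mathcal P_{s+a}$ and $Q\in\mathcal P_{k-s+b}$,
$$\|f^*P\|\le D\delta^{-a}\|P\|,\qquad\|(f^{-1})^*Q\|\le Dd^{-b}\|Q\|.\tag{2.1}$$

For a decomposable $(p,0)$-covector $\xi$, write $|\xi|^2=\sqrt{-1}^{\,p^2}\xi\wedge\bar\xi$. For a $(p,q)$-form $\alpha$, write $\alpha\prec(P,Q)$ if at almost every point there are finitely many decomposable covectors $\xi_l,\zeta_l$ of types $(p,0)$, $(q,0)$ with
$$\alpha=\sum\xi_l\wedge\bar\zeta_l,\qquad\sum|\xi_l|^2\le P,\qquad\sum|\zeta_l|^2\le Q.$$
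This relation has the following properties.

- It is compatible with sums, pull-backs and products. For example, $\alpha\wedge\alpha'\prec(P\wedge P',Q\wedge Q')$.
- If $\alpha$ has norm at most 1 for a Hermitian metric $\kappa$, then $\alpha\prec(C\kappa^p,C\kappa^q)$. To see this, expand $\alpha$ in an orthonormal frame.
- In top degree, Cauchy–Schwarz gives
$$\int|\alpha|\le\Big(\int P\Big)^{1/2}\Big(\int Q\Big)^{1/2}.\tag{2.2}$$

For a tame $(p,p)$-form $S$ on $\mathbb P^k$ and $a,a'\in\{0,1\}$, put $S^{aa'}=\partial^a\bar\partial^{a'}S$. Let $\|S\|_*$ be the infimum of $\max(\|P_0\|,\|P_1\|)$ over all $P_0\in\mathcal P_p$, $P_1\in\mathcal P_{p+1}$ such that
$$S^{aa'}\prec(P_a,P_{a'})\quad\text{for all }a,a'\in\{0,1\}.$$
This quantity is homogeneous and subadditive. For smooth $S$ we have $\|S\|_*\le C\|S\|_{C^2}$.

## 3. Decorrelation for a random perturbation

### 3.1 The perturbation

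Fix $n\ge1$ and $L\ge1$. Consider a $(k+1)\times(k+1)$ matrix with independent standard complex Gaussian entries. Its law is invariant under left and right multiplication by unitary matrices. Write it as $A+t\,\mathrm{Id}$ with $\operatorname{tr}A=0$. Then $A$ and $t$ are independent. The law $\gamma$ of $t$ has density $\frac{k+1}\pi e^{-(k+1)|t|^2}$ and is a smooth $(1,1)$-form on $\mathbb P^1$.

Fix a smooth radial probability measure supported in $\{1<|t|<2\}$. Given $A$, let $\nu$ be its dilate by the factor $\varrho=e^L(1+\|A\|)$. For $t\in\operatorname{supp}\nu$, the matrix $A+t\,\mathrm{Id}$ is proportional to a matrix within $e^{-L}$ of $\mathrm{Id}$.

Let $m(u)=(\nu-\gamma)(\{|t|<u\})$, and set
$$g(t)=\int_0^{|t|}m(u)\frac{du}u,\qquad\theta=\frac{\sqrt{-1}}\pi\,\bar\partial g,\qquad e=\sqrt{-1}\,\bar\theta\wedge\theta.$$
We have $|m|\le1$ everywhere, $|m(u)|\le Cu^2$ for $u\le1$, and $|m(u)|\le e^{-u^2}$ for $u\ge2\varrho$. So $g$ is a bounded, hence smooth, potential of $\nu-\gamma$ on $\mathbb P^1$. Moreover $\|g\|_\infty$ and $\int e=C\int m^2\,du/u$ are $O(\log 2\varrho)$. Writing $\mathbb E$ for expectation in $A$, we get
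$$dd^cg=\partial\theta=\bar\partial\bar\theta=\nu-\gamma,\qquad\bar\partial\theta=0,\qquad\mathbb E\Big(\|g\|_\infty+\int e\Big)\le CL.\tag{3.1}$$

Call $i\in\{0,\dots,2n+1\}$ a *site*, and $\lfloor i/2\rfloor$ its *level*. Take independent copies $A_i$ of $A$ and variables $t_i\in\mathbb P^1$, with the corresponding $\gamma_i,\nu_i,g_i,\theta_i,e_i$. Let $\tau_i$ be the projective map given by $A_i+t_i\mathrm{Id}$, and put
$$F=(\tau_{2n+1}\tau_{2n})\circ f\circ\dots\circ f\circ(\tau_3\tau_2)\circ f\circ(\tau_1\tau_0).$$
There are $n$ factors $f$. For fixed $(A_i)$, this is a dominant rational map from $X=(\mathbb P^1)^{2n+2}\times\mathbb P^k$ to $\mathbb P^k$.

For tame forms $\alpha,\beta$ on $\mathbb P^k$ and forms $\eta_i$ in the variable $t_i$, define the *bracket*
$$[\alpha,\beta;\eta_0,\dots,\eta_{2n+1}]=D^{-n}\,\mathbb E\int_XF^*\alpha\wedge\beta\wedge\eta_0\wedge\dots\wedge\eta_{2n+1}.$$
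Here $\beta$ is pulled back from the factor $\mathbb P^k$. **Every $\eta_i$ that is not displayed equals $\nu_i$.** Thus $[S,R]$ is an average of $D^{-n}\int F^*S\wedge R$ over small perturbations $F$ of $f^n$.

**Proposition 3.1.** *Let $\Omega^+,\Omega^-$ be closed tame forms of bidegrees $(s,s)$, $(k-s,k-s)$, with $\|\Omega^\pm\|_*\le C_0$ and $[\Omega^+,\Omega^-]=1$. For tame forms $S,R$ of these bidegrees and of finite norm,*
$$\big|[S,R]-[S,\Omega^-]\,[\Omega^+,R]\big|\le CL^2\,\Gamma_n\|S\|_*\|R\|_*,$$
*where $C$ depends only on $f$ and $C_0$.*

The rest of this section proves the proposition. By homogeneity we assume that $\|S\|_*$ and $\|R\|_*$ are bounded by a constant.

### 3.2 The size of a bracket

Below, $a,a',b,b'\in\{0,1\}$. The letter $I$ denotes a set of $a+b$ even sites, and $J$ a set of $a'+b'$ odd sites. The notation $\theta_I,\bar\theta_J$ means that $\eta_i=\theta_i$ for $i\in I$ and $\eta_i=\bar\theta_i$ for $i\in J$. A set of sites is *near* $j$ if all its levels differ from $j$ by at most 1.

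**Lemma 3.2.** *If $I$ is near $j$ and $J$ is near $l$, then*
$$\big|[S^{aa'},R^{bb'};\theta_I,\bar\theta_J]\big|\le CL^{(|I|+|J|)/2}\big(\delta^{-a(n-j)}d^{-bj}\big)^{1/2}\big(\delta^{-a'(n-l)}d^{-b'l}\big)^{1/2}.\tag{3.2}$$
*If the site $i$ is near $j$, then*
$$|[S^{11},R;g_i]|\le CL\delta^{-(n-j)},\qquad|[S,R^{11};g_i]|\le CLd^{-j}.\tag{3.3}$$
*These bounds hold with the absolute value inside the integral. They remain true if some of the $\nu$'s are replaced by $\gamma$'s.*

*Proof.* Let $P_a$ and $Q_b$ be forms of bounded mass dominating $S$ and $R$, as in the definition of $\|\cdot\|_*$. Let $H$ be any set of $a+b$ sites near $j$. Fix the $t_i$ for $i\notin H$, with each such $\tau_i$ invertible. We claim that
$$\int_{(\mathbb P^1)^H\times\mathbb P^k}F^*P_a\wedge Q_b\le CD^n\delta^{-a(n-j)}d^{-bj},\tag{3.4}$$
uniformly in the matrices and the fixed parameters.

Write $F=G_+\circ G\circ G_-$, where $G$ is the part of the composition from level $\max(j-1,0)$ to level $\min(j+1,n)$. The maps $G_\pm$ are fixed birational maps. Change variables by $G_-$ and apply Lemma 2.1. The integral is then at most
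$$\|G_+^*P_a\|\;\|(G_-^{-1})^*Q_b\|\int_{(\mathbb P^1)^H\times\mathbb P^k}G^*\omega^{s+a}\wedge\omega^{k-s+b}.$$
By (2.1), the first two factors are at most $C(D\delta^{-a})^{n-j}$ and $C(Dd^{-b})^j$. The map $G$ is given by polynomials of degree at most $d^2$ in each group of variables, so the last factor is bounded by Bézout's theorem. This proves (3.4).

We have $\theta_i\prec(1,e_i)$ and $\bar\theta_i\prec(e_i,1)$. Let $\Pi$ be the product of the probability measures at the sites outside $I\cup J$. The integrand in (3.2) is dominated by the pair
$$\Big(F^*P_a\wedge Q_b\wedge\bigwedge_{i\in J}e_i\wedge\Pi,\quad F^*P_{a'}\wedge Q_{b'}\wedge\bigwedge_{i\in I}e_i\wedge\Pi\Big).$$
In the first form, every site outside $I$ carries a measure. By Fubini and (3.4) with $H=I$, its integral is at most $CD^n\delta^{-a(n-j)}d^{-bj}\prod_{i\in J}\int e_i$. The second form is treated with $H=J$. Now (2.2), independence and (3.1) give (3.2).

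For (3.3), bound $|g_i|$ by $\|g_i\|_\infty$ and use (3.4) with $H=\{i\}$. ∎

The lemma also applies with $\Omega^+$ in place of $S$, or $\Omega^-$ in place of $R$. It covers all the brackets used below, which justifies our uses of Fubini's theorem.

In particular, $[S,\Omega^-]$ and $[\Omega^+,R]$ are bounded. Replace $S$ by $S-[S,\Omega^-]\Omega^+$ and $R$ by $R-[\Omega^+,R]\Omega^-$. We may then assume that
$$[S,\Omega^-]=[\Omega^+,R]=0,\tag{3.5}$$
and we must prove $|[S,R]|\le CL^2\Gamma_n$.

### 3.3 Cuts

We say that a bracket containing $\gamma_c$ is *cut* at the site $c$.

**Lemma 3.3.** *Let $I,J$ be as in Lemma 3.2, let $c\notin I\cup J$, and put $B=[S^{aa'},R^{bb'};\theta_I,\bar\theta_J,\gamma_c]$.*

*(i) $B=0$ unless exactly $b$ sites of $I$ and exactly $b'$ sites of $J$ precede $c$.*

*(ii) If $c$ has level $j$ and $I\cup J$ is near $j$, then $|B|\le CL^2w_j$.*

*Proof.* (i) Use the subscripts $-$ and $+$ for the sites before and after $c$. Write $F=F_+\circ\tau_c\circ F_-$, and let $\eta_\pm$ be the products of the corresponding $\eta_i$. Integration over the parameters $t_\pm$ gives two $L^1$ forms on $\mathbb P^k$:
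$$\alpha_+=\int_{t_+}F_+^*S^{aa'}\wedge\eta_+,\qquad\beta_-=\int_{t_-}(F_-^{-1})^*R^{bb'}\wedge\eta_-.$$
They depend only on the matrices after $c$ and before $c$, respectively. Put
$$p=b-|I_-|=|I_+|-a,\qquad q=b'-|J_-|=|J_+|-a'.$$
Then $p,q\in\{-1,0,1\}$. The form $\alpha_+$ has bidegree $(s-p,s-q)$, and $\beta_-$ has bidegree $(k-s+p,k-s+q)$.

Change variables by $F_-$. Since $\gamma_c$ has top degree in $t_c$, we obtain
$$B=\pm D^{-n}\,\mathbb E\int\Big(\int_{\mathbb P^k}\tau_c^*\alpha_+\wedge\beta_-\Big)\,d\gamma(t_c).$$
Here $\tau_c$ is given by a standard Gaussian matrix, independent of $\alpha_+$ and $\beta_-$. Its law is unitarily invariant on both sides. We may therefore replace $\alpha_+$ and $\beta_-$ by their averages under the unitary group.

The invariant forms on $\mathbb P^k$ are the polynomials in $\omega$. Hence $B=0$ if $p\ne q$. If $p=q$, then
$$B=\pm D^{-n}\,\mathbb E\Big[\Big(\int\alpha_+\wedge\omega^{k-s+p}\Big)\Big(\int\beta_-\wedge\omega^{s-p}\Big)\Big].\tag{3.6}$$
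If $p=q=1$, then $b=b'=1$ and $I_-=J_-=\emptyset$. In this case $R^{11}$ is exact and $\eta_-$ is closed, so the second factor vanishes by Stokes. If $p=q=-1$, then $a=a'=1$ and $I_+=J_+=\emptyset$, and the first factor vanishes for the same reason. This proves (i).

(ii) We may assume $p=q=0$. Put
$$B_+=[S^{aa'},\Omega^-;\theta_{I_+},\bar\theta_{J_+},\gamma_c],\qquad B_-=[\Omega^+,R^{bb'};\theta_{I_-},\bar\theta_{J_-},\gamma_c].$$
By Stokes, $B_0:=[\Omega^+,\Omega^-;\gamma_c]=[\Omega^+,\Omega^-]=1$. Apply (3.6) to each of $B,B_+,B_-,B_0$. Since the two factors in (3.6) are independent, we get
$$B=BB_0=\pm B_+B_-.$$

We claim that $|B_+|\le CL\delta^{-(n-j)}$. There are three cases.

- If $a=a'=1$, this is (3.2).
- If $a+a'=1$, let $i$ be the only site of $I_+\cup J_+$. Since $\Omega^-$ is closed, Stokes and (3.1) give
$$B_+=\pm[S,\Omega^-;\nu_i-\gamma_i,\gamma_c]=\pm[dd^cS,\Omega^-;g_i,\gamma_c].$$
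Apply (3.3).
- If $a=a'=0$, then (3.5) gives $B_+=-[S,\Omega^-;\nu_c-\gamma_c]=-[dd^cS,\Omega^-;g_c]$. Apply (3.3) again.

In the same way $|B_-|\le CLd^{-j}$. Multiplying the two bounds proves (ii). ∎

### 3.4 Two integrations by parts

The signs in the following identities play no role.

**First step: $\partial$ at the even sites.** Take $(\alpha,\beta)=(S,R)$. Apply Stokes to $F^*\alpha\wedge\beta\wedge\theta_0$, multiplied by the remaining $\nu$'s. This gives
$$[\alpha,\beta]=\pm[\partial\alpha,\beta;\theta_0]\pm[\alpha,\partial\beta;\theta_0]+[\alpha,\beta;\gamma_0].$$
For even $i<2n$, do the same with $F^*\alpha\wedge\partial\beta\wedge\theta_i\wedge\theta_{i+2}$. Since $\partial^2\beta=0$,
$$\begin{aligned}[\alpha,\partial\beta;\theta_i]={}&\pm[\alpha,\partial\beta;\theta_{i+2}]\pm[\partial\alpha,\partial\beta;\theta_i,\theta_{i+2}]\\&\pm[\alpha,\partial\beta;\gamma_i,\theta_{i+2}]\pm[\alpha,\partial\beta;\theta_i,\gamma_{i+2}].\end{aligned}$$
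Using this for $i=0,2,\dots,2n-2$, we obtain
$$\begin{aligned}[\alpha,\beta]={}&\pm[\partial\alpha,\beta;\theta_0]\pm[\alpha,\partial\beta;\theta_{2n}]+\sum_{j<n}\pm[\partial\alpha,\partial\beta;\theta_{2j},\theta_{2j+2}]\\&+[\alpha,\beta;\gamma_0]+\sum_{j<n}\big(\pm[\alpha,\partial\beta;\gamma_{2j},\theta_{2j+2}]\pm[\alpha,\partial\beta;\theta_{2j},\gamma_{2j+2}]\big).\end{aligned}\tag{3.7}$$
By Lemma 3.3(ii), the second line is $O(L^2\sum w_j)$. The first line consists of the brackets $[\partial^aS,\partial^bR;\theta_I]$, where $(a,b,I)$ is one of
$$(1,0,\{0\}),\qquad(0,1,\{2n\}),\qquad(1,1,\{2j,2j+2\})\quad(0\le j<n).\tag{3.8}$$
The corresponding weights $\delta^{-a(n-j)}d^{-bj}$ in (3.2) are $w_0$, $w_n$ and $w_j$.

**Second step: $\bar\partial$ at the odd sites.** Identity (3.7) also holds with $\bar\partial,\bar\theta_{2j+1},\gamma_{2j+1}$ in place of $\partial,\theta_{2j},\gamma_{2j}$. Its proof is unaffected by the presence of $\theta_I$ at even sites, because $\bar\partial\theta_i=0$. Apply it to each bracket $[\partial^aS,\partial^bR;\theta_I]$ from (3.8).

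The resulting uncut terms are $\pm[S^{aa'},R^{bb'};\theta_I,\bar\theta_J]$. Here $(a,b,I)$ runs through (3.8), and $(a',b',J)$ runs through the same list with all sites shifted by 1. By (3.2), their total is at most
$$CL^2\Big(\sqrt{w_0}+\sqrt{w_n}+\sum_{j<n}\sqrt{w_j}\Big)^2\le CL^2\Gamma_n.$$

Each remaining term is cut at an odd site $c$, and $J$ is near the level of $c$. By Lemma 3.3(i), it vanishes unless exactly $b$ sites of $I$ precede $c$. This is impossible in the first case of (3.8). It forces $c=2n+1$ in the second case and $c=2j+1$ in the third.

So in every nonzero cut term, $I$ is also near the level of $c$, and each $c$ occurs a bounded number of times. By Lemma 3.3(ii), these terms contribute $O(L^2\sum w_j)$.

Since $\sum w_j\le\Gamma_n$, Proposition 3.1 is proved. ∎

## 4. Removing the perturbation

### 4.1 Approximation of $\mu$

Define
$$\Omega_N^+=D^{-N}(f^N)^*\Theta^-,\qquad\Omega_N^-=D^{-N}(f^{-N})^*\Theta^+,\qquad\mu_{N,N'}=\Omega_N^+\wedge\Omega_{N'}^-.$$
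These are closed tame forms. By (1.1) and Stokes, $\|\Omega_N^\pm\|_*\le C$ and $\int\mu_{N,N'}=1$. For $N,N'\ge1$, the form $\mu_{N,N'}$ is supported in the fixed compact set
$$f(\mathbb P^k\setminus V^+)\cap f^{-1}(\mathbb P^k\setminus V^-)\subset W.$$
By condition 3, the maps $f^{\pm j}$ are holomorphic on $W$, with first and second derivatives bounded by $C^{j+1}$.

Let $K\ge1$. A smooth complex-valued function $\chi$ on $\mathbb P^k$, or on $W$, is a *$K$-test function* if there is a Kähler form $\kappa$ on $\mathbb P^k$ of mass at most $K$ such that
$$|\chi|\le1,\qquad|d\chi|_\kappa\le1,\qquad|\partial\bar\partial\chi|_\kappa\le1.$$

**Lemma 4.1.** *(a) For $S,R$ as in Theorem C,*
$$|\langle\Omega_N^+-T_+^s,R\rangle|\le Cd^{-N}\|R\|_{C^2},\qquad|\langle\Omega_N^--T_-^{k-s},S\rangle|\le C\delta^{-N}\|S\|_{C^2}.$$

*(b) For a $K$-test function $\chi$ on $W$ and $N,N'\ge1$,*
$$|\langle\mu_{N,N'}-\mu,\chi\rangle|\le CK\lambda^{-\min(N,N')}.$$

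*Proof.* Write $d^{-1}f^*\omega=\omega+dd^cv$, with $v\le0$ smooth outside $I^+$. Put $v_N=\sum_{j<N}d^{-j}v\circ f^j$. Outside $\overline V^+$, the $v_N$ are uniformly bounded, $|v_N-v_\infty|\le Cd^{-N}$, and
$$\omega_N^+:=d^{-N}(f^N)^*\omega=\omega+dd^cv_N,\qquad T_+=\omega+dd^cv_\infty.$$
Write $\Theta^-=\omega^s+dd^cZ$, with $Z$ smooth and real. Outside $\overline V^+$ we then have $\Omega_N^+-T_+^s=dd^cZ_N^+$, where
$$Z_N^+=D^{-N}(f^N)^*Z+(v_N-v_\infty)\sum_{l<s}(\omega_N^+)^l\wedge T_+^{s-1-l}.$$
Thus $\pm Z_N^+\le Cd^{-N}(\omega_N^++T_+)^{s-1}$. Define $\omega_N^-$ and $Z_N^-$ in the same way for $f^{-1}$. The Chern–Levine–Nirenberg inequality gives (a).

On $W$ we have
$$\mu_{N,N'}-\mu=dd^c\big(Z_N^+\wedge\Omega_{N'}^-+T_+^s\wedge Z_{N'}^-\big).$$
The current in parentheses lies between $\pm C\lambda^{-\min(N,N')}\Sigma^{k-1}$, where $\Sigma=\omega_N^++\omega_{N'}^-+T_++T_-$ has uniformly bounded local potentials on $W$.

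We may assume that $\chi$ is real. Fix a cutoff $\chi_0$ with compact support in $W$, equal to 1 on the supports of all these measures. Then $\pm dd^c(\chi_0\chi)\le C(\kappa+\omega)$. The Chern–Levine–Nirenberg inequality gives $\int_{\operatorname{supp}\chi_0}(\kappa+\omega)\wedge\Sigma^{k-1}\le CK$. This proves (b). ∎

### 4.2 Small perturbations

The compact set $Y=\overline U^+\cup\operatorname{supp}\Theta^+$ is disjoint from $\overline V^+$. Suppose that $L$ exceeds a suitable constant and that every $\tau_i$ is given by a matrix within $e^{-L}$ of $\mathrm{Id}$. Evaluate $f^N\circ F\circ f^N$ step by step, starting near $Y$. By condition 3, the map $f$ is applied only at points of the compact set $\mathbb P^k\setminus V^+$. The chain rule gives:

> $(*)$ Every initial segment of $f^N\circ F\circ f^N$ is holomorphic on a fixed neighborhood of $Y$. Its derivatives of order at most 2, in the point and in the matrices, are bounded by $C^{n+N}$.

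In particular, $f^N\circ F\circ f^N$ is homotopic to $f^{n+2N}$ near $\operatorname{supp}\Theta^+$. Hence $\int(f^N\circ F\circ f^N)^*\Theta^-\wedge\Theta^+=D^{n+2N}$. Changing variables by $f^N$, we get
$$[\Omega_N^+,\Omega_N^-]=1\qquad(N\ge0).\tag{4.1}$$

**Proof of Theorem C.** Assume $\|S\|_{C^2},\|R\|_{C^2}\le1$. Apply Proposition 3.1 with $\Omega^\pm=\Omega_0^\pm$ and $L=C_1n$, where $C_1$ is large. By $(*)$, replacing all the $\tau_i$ by the identity changes each of the three brackets by at most $C^ne^{-L}\le\lambda^{-n}$. The brackets then become
$$D^{-n}\int(f^n)^*S\wedge R,\qquad\int S\wedge\Omega_n^-,\qquad\int\Omega_n^+\wedge R.$$
Lemma 4.1(a) finishes the proof. ∎

### 4.3 Correlation between two blocks

**Proposition 4.2.** *Let $\varphi_l,\psi_l$, $1\le l\le r$, be $K$-test functions on $\mathbb P^k$ with $C^2$ norms at most $M$, where $M\ge1$. For integers $0\le m_l,m'_l\le m$, put*
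$$\Phi=\prod_l\varphi_l\circ f^{m_l},\qquad\Psi=\prod_l\psi_l\circ f^{-m'_l}.$$
*Then, for $n\ge1$,*
$$|\mathrm{Cov}_n(\Phi,\Psi)|\le Cr^6K^2\big(n+m+\log(rM)\big)^2\,\Gamma_n.$$

*Proof.* Put $h=n+m+\log(rM)$, $N=\lceil C_1h\rceil$ and $L=C_2N$. The large constants $C_1$ and $C_2$ are chosen in this order. In particular $N\ge m$. Let $S=\Phi\,\Omega_N^+$ and $R=\Psi\,\Omega_N^-$.

*Step 1: the norms of $S$ and $R$.* Let $\kappa_l$ be the Kähler form attached to $\varphi_l$, and put $\kappa=r^2\sum_l(f^{m_l})^*\kappa_l$. By the Leibniz rule, $d\Phi$ and $\partial\bar\partial\Phi$ have bounded $\kappa$-norm on a dense Zariski open set. Since $\Omega_N^+$ is closed,
$$S^{aa'}\prec(C\kappa^a\wedge P,\ C\kappa^{a'}\wedge P),\qquad P=D^{-N}(f^N)^*\omega^s.$$
Now $\|P\|=1$, and
$$(f^{m_l})^*\kappa_l\wedge P=D^{-m_l}(f^{m_l})^*\Big(\kappa_l\wedge D^{-(N-m_l)}(f^{N-m_l})^*\omega^s\Big).$$
By Lemma 2.1 and (2.1), this form has mass at most $K$. Hence $\|S\|_*\le Cr^3K$, and likewise $\|R\|_*\le Cr^3K$. By (4.1) and Proposition 3.1,
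$$\big|[S,R]-[S,\Omega_N^-]\,[\Omega_N^+,R]\big|\le Cr^6K^2h^2\,\Gamma_n.\tag{4.2}$$

*Step 2: comparison with $\mu$.* The bracket $[S,R]$ is an average of the integrals
$$D^{-n-2N}\int(\Phi\circ F\circ f^N)(\Psi\circ f^N)\,(f^N\circ F\circ f^N)^*\Theta^-\wedge\Theta^+.$$
Since $N\ge m$, each $\varphi_l$ and $\psi_l$ is composed here with an initial segment of $f^N\circ F\circ f^N$. When all the $\tau_i$ are the identity, the integral equals $\langle\mu_{N+n,N},\chi\rangle$, where $\chi=(\Phi\circ f^n)\Psi$.

On $W$ we have $|\chi|\le1$ and $\|\chi\|_{C^2}\le e^{Ch}$. So $\chi$ is an $e^{Ch}$-test function on $W$, after enlarging $C$. By $(*)$ and Lemma 4.1(b),
$$|[S,R]-\mu(\chi)|\le rM\,C^{n+N}e^{-L}+Ce^{Ch}\lambda^{-N}\le\lambda^{-n},$$
provided $C_1$, and then $C_2$, are large enough.

The same argument with $\Psi=1$ or $\Phi=1$ shows that $[S,\Omega_N^-]$ and $[\Omega_N^+,R]$ are within $\lambda^{-n}$ of $\mu(\Phi)$ and $\mu(\Psi)$. Substitute these estimates in (4.2) and use $\lambda^{-n}\le\Gamma_n$. ∎

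## 5. Proofs of Theorem A and Corollary D

**Lemma 5.1.** *There is $\beta>0$ such that, for every $\varphi\in\mathcal B$ and $0<\epsilon<1$, there is a $C$-test function $\varphi_\epsilon$ with*
$$\|\varphi_\epsilon\|_{C^2}\le C\epsilon^{-2},\qquad\|\varphi_\epsilon-\varphi\|_{L^2(\mu)}\le C\epsilon^\beta.$$

*Proof.* Suppose first that $\varphi\in\mathcal B$ is smooth, and put $u=\varphi+1$. Then
$$4\omega+dd^c(u+u^2)\ge\omega+(\omega+dd^cu)+2\,du\wedge d^cu.$$
The left side is a Kähler form of mass 4. It dominates $\pm dd^c\varphi$ and $d\varphi\wedge d^c\varphi$. So $\varphi$ is a $C$-test function, and $\|d\varphi\|_{L^2(\omega^k)}\le C$.

For general $\varphi$, let $\varphi_\epsilon\in\mathcal B$ be its average against a standard smooth approximate identity of scale $\epsilon$ on the unitary group. Then $\|\varphi_\epsilon\|_{C^2}\le C\epsilon^{-2}$. The gradient bound passes to $\varphi$ and gives $\|\varphi_\epsilon-\varphi\|_{L^2(\omega^k)}\le C\epsilon$. Also $\varphi_\epsilon\to\varphi$ everywhere, because every point is a Lebesgue point of a bounded quasi-psh function.

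For $\epsilon'<\epsilon$, the function $(\varphi_\epsilon-\varphi_{\epsilon'})^2$ is a $C$-test function. Since $|\mu_{N,N}|\le C^N\omega^k$, Lemma 4.1(b) gives
$$\int(\varphi_\epsilon-\varphi_{\epsilon'})^2\,d\mu\le C\lambda^{-N}+C^N\epsilon^2.$$
Let $\epsilon'\to0$, and take $N=\lceil c\log(1/\epsilon)\rceil$ with $c>0$ small. ∎

**Proof of Theorem A.** In this proof, constants may depend on $r$.

(a) A real $C^2$ function of norm at most 1 is a bounded linear combination of two elements of $\mathcal B$. So it suffices to treat $\varphi_j\in\mathcal B$.

Let $n'=n_{q+1}-n_q$ be the *largest* gap. Regularize every $\varphi_j$ by Lemma 5.1, with $\epsilon^\beta=\lambda^{-n'}$. This changes each integral below by $O(\lambda^{-n'})$. Apply Proposition 4.2 to the two blocks separated by this gap, adding factors equal to 1 if needed. We have $K\le C$, $m\le rn'$ and $\log M\le Cn'$. By invariance of $\mu$,
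$$\Big|\mu\Big(\prod_j\varphi_j\circ f^{n_j}\Big)-\mu\Big(\prod_{j\le q}\varphi_j\circ f^{n_j}\Big)\,\mu\Big(\prod_{j>q}\varphi_j\circ f^{n_j}\Big)\Big|\le Cn'^2\,\Gamma_{n'}.$$
Since $n'\ge n$, the right side is $O(n^4\lambda^{-n})$, and it is $O(n^2\lambda^{-n})$ if $d\ne\delta$. Induction on $r$ proves (a).

(b) We use truncation, as in [VW]. By [DNS], a wedge product of positive closed $(1,1)$-currents with Hölder potentials is locally moderate. For $\mu$, this gives $c,C>0$ such that $\int e^{-c\varphi}d\mu\le C$ for all $\omega$-psh $\varphi$ with $\max\varphi=0$.

By Hölder's inequality, replacing each $\varphi_j$ by $\max(\varphi_j,-M)$ changes $\mathcal C$ by $O(e^{-c'M})$, for some $c'>0$. For $M\ge1$ we have $M^{-1}\max(\varphi_j,-M)\in\mathcal B$. So (a) gives
$$|\mathcal C|\le CM^{r+1}n^4\lambda^{-n}+Ce^{-c'M}.$$
Take $M$ to be a large multiple of $n$.

(c) Use the standard dyadic decomposition $\varphi_j=\sum_{i\ge0}\varphi_{j,i}$, with $\|\varphi_{j,i}\|_{C^0}\le C2^{-\alpha i}$ and $\|\varphi_{j,i}\|_{C^2}\le C2^{(2-\alpha)i}$. Expand $\mathcal C$ multilinearly and group the terms by $q=i_0+\dots+i_r$. The trivial bound and (a) give
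$$|\mathcal C|\le Cn^4\sum_{q\ge0}(q+1)^r\,2^{-\alpha q}\min(1,4^q\lambda^{-n})\le Cn^{r+4}\lambda^{-\alpha n/2}.\qquad∎$$

**Proof of Corollary D.** We use the following special case of Gouëzel's theorem [G, Theorem 1.2]. Let $(X_j)$ be a bounded, centered, stationary process in $\mathbb R^q$. For an integer interval $J$ and vectors $|t_j|\le1$, put $E_J=\exp(\sqrt{-1}\sum_{j\in J}t_j\cdot X_j)$. Suppose that
$$|\mathbb E(E_JE_{J'})-\mathbb E(E_J)\mathbb E(E_{J'})|\le Cm^Ce^{-cn}$$
whenever $J,J'$ have at most $m$ elements and are at distance $n\ge1$. Then condition (H) of [G] holds, and the process satisfies the almost sure invariance principle with every error exponent greater than $1/4$.

Take $X_j=u\circ f^j$, where $u\in C^\alpha$ and $0<\alpha\le1$. Mollify $u$ at scale $\epsilon$. This changes the left side by $O(m\epsilon^\alpha)$. The functions $\exp(\sqrt{-1}\,t_j\cdot u_\epsilon)$ satisfy the hypotheses of Proposition 4.2 with $K,M\le C\epsilon^{-2}$. The left side is therefore at most
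$$Cm\epsilon^\alpha+Cm^6\epsilon^{-4}\big(n+m+\log(1/\epsilon)\big)^2\,\Gamma_n.$$
Choose $\epsilon=\lambda^{-n/5}$. ∎

## 6. Sharpness: proof of Theorem B

**(a)** The upper bound is Theorem A(a). For the lower bound we may assume $\lambda=d$, after replacing $f$ by $f^{-1}$ if necessary. Since $\mu$ is moderate, it has no atoms. Fix a smooth $\varphi\in\mathcal B$ with $\operatorname{Var}_\mu(\varphi)>0$.

Let $v_n$ be as in the proof of Lemma 4.1, and put $v'_n=v_n+d^{-n}\varphi\circ f^n$. On a dense Zariski open set,
$$\omega+dd^cv'_n=d^{-n}(f^n)^*(\omega+dd^c\varphi)\ge0.$$
Thus $v_n$ and $v'_n$ extend to nonpositive $\omega$-psh functions on $\mathbb P^k$. On $W$ both are at least $-M$, for some $M\ge1$ independent of $n$.

The functions $\psi=M^{-1}\max(v_n,-M)$ and $\psi'=M^{-1}\max(v'_n,-M)$ belong to $\mathcal B$. On $W$ they satisfy $\psi'-\psi=M^{-1}d^{-n}\varphi\circ f^n$. Hence
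$$\mathrm{Cov}_n(\varphi,\psi')-\mathrm{Cov}_n(\varphi,\psi)=M^{-1}d^{-n}\operatorname{Var}_\mu(\varphi).$$
One of the two correlations therefore has modulus at least $cd^{-n}$.

**(b)** Choose $1<\xi<\Lambda$ with $\Lambda^\ell\rho<1/d$. The Hénon map
$$f(z,w)=\big(z^d+(\xi+\tfrac12)z-\tfrac\xi2w,\ z\big)$$
has a saddle fixed point at 0, with eigenvalues $\xi$ and $1/2$. Take linear coordinates $(x,y)$ that diagonalize $Df(0)$, with $x$ unstable. Let $\Delta$ be a small disc centered at 0, such that $\|Df\|\le\Lambda$ on $3\Delta^2$ in the maximum norm and $\mu(3\Delta^2)<1$. Put
$$E_n=\bigcap_{j=0}^nf^{-j}(\Delta^2).$$

We first show that $\mu(E_n)\ge cd^{-n}$ for large $n$. By the standard local theory of a saddle point, for $\Delta$ small the map $p\mapsto(x(f^n(p)),y(p))$ is a biholomorphism from $E_n$ onto $\Delta^2$. Its inverse $h_n$ satisfies
$$h_n(x,y)\to\sigma^s(y),\qquad f^n\circ h_n(x,y)\to\sigma^u(x)$$
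uniformly, where $\sigma^s$ and $\sigma^u$ parametrize the local stable and unstable manifolds.

On $\mathbb C^2$ we have $\mu=dd^cG^+\wedge dd^cG^-$. The Green functions $G^\pm\ge0$ are continuous and psh, they satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$, and the set $\{G^+=G^-=0\}$ is compact. Therefore
$$d^n\mu(E_n)=\int_{\Delta^2}dd^c(G^+\circ f^n\circ h_n)\wedge dd^c(G^-\circ h_n).$$
The potentials converge uniformly, so
$$\liminf_{n\to\infty} d^n\mu(E_n)\ge\int_\Delta dd^c(G^+\circ\sigma^u)\cdot\int_\Delta dd^c(G^-\circ\sigma^s).$$
If the first factor were zero, $G^+\circ\sigma^u$ would be a nonnegative harmonic function vanishing at 0, hence identically zero. The whole unstable manifold, an immersed copy of $\mathbb C$, would then lie in $\{G^+=G^-=0\}$. This contradicts Liouville's theorem. The second factor is positive for the same reason, and the lower bound on $\mu(E_n)$ follows.

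Now let $0\le\chi\le1$ be smooth, equal to 1 on $\Delta^2$ and supported in $2\Delta^2$. Put $\psi_n=\prod_{j=0}^n\chi\circ f^j$. Around any point of $\operatorname{supp}\psi_n$, the maps $f^j$ with $j\le n$ send a bidisc of radius $c\Lambda^{-n}$ into $3\Delta^2$. Cauchy's estimates give
$$\|\psi_n\|_{C^\ell}\le Cn^\ell\Lambda^{\ell n}.$$
Fix a smooth $\varphi\ge0$ that vanishes on $2\Delta^2$ and has $\mu(\varphi)>0$. Then $(\varphi\circ f^n)\psi_n=0$, so for large $n$
$$|\mathrm{Cov}_n(\varphi,\psi_n)|=\mu(\varphi)\mu(\psi_n)\ge\mu(\varphi)\mu(E_n)\ge c'd^{-n}.$$
An estimate with rate $\rho^n$ would give $d^{-n}\le Cn^\ell(\Lambda^\ell\rho)^n$, which is false for large $n$. ∎
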